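\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\def\C{\mathbb C}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\epsilon}
\begin{document}

\begin{center}
{\huge Integrable boundary conditions of arbitrary order for the Hirota equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.2cm

This article describes the cutting off constraints that are consistent with the Lax pairs of the Hirota equation
\begin{equation}\label{hir}
TT_{uv}-T_uT_v=T^+_vT^-_u .
\end{equation}
Here $T=T(u,v,k)$, the subscripts stand for the unit shifts $D_u$, $D_v$, and $T^\pm=T(u,v,k\pm1)$. The question goes back to Ward \cite{war}, who asked for discrete analogues of the generalized Toda chains. Habibullin \cite{h04} proposed a test for such constraints. The equation has two Lax pairs, and a constraint is accepted if, on the boundary, a difference operator carries the eigenfunctions of one pair to those of the other. He examined operators of orders one and two, found the constraint $T^+_v=T^-_u$ of the series $C_n$ and a candidate for $B_n$, and left the series $D_n$ open. (The factor $(-1)^{k(k-1)/2}$ converts our sign in (\ref{hir}) to his.)

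The $C_n$ constraint was developed further in \cite{h06,hk}. Garifullin, Habibullin and Yangubaeva \cite{ghy} wrote down a discrete chain for every Cartan matrix and proved integrability in several cases, not including $D_n$ with $n\ge4$. Smirnov \cite{sm} posed the question whether the discrete chains $B_n$ and $D_n$ are reductions of chains of the series $A$. For the continuous chain $D_n$ this was proved in \cite{h05}.

We carry out the test for operators of all orders, and allow them to contain finitely many nonlocal terms. Every autonomous constraint that passes the test implies a constraint from an explicit list, labelled by a sign and two integers, and every member of the list passes the test (Theorem 1). All the members are dressings of just two of them (Theorem 2). The list contains the missing constraint of the series $D_n$ (Theorem 3):
\begin{equation}\label{D}
T=\sigma\rho,\qquad
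T^-_u=\sigma\sigma_{uv}-\sigma_u\sigma_v=\rho\rho_{uv}-\rho_u\rho_v,\qquad
T^+_v=\sigma\sigma_{uv}+\rho_u\rho_v .
\end{equation}
It belongs to an infinite series of constraints with orthogonal or symplectic boundary fields. Any two constraints of this series give a finite chain with a Lax pair containing a spectral parameter. With one end left open, the chain is a reduction of a chain of the series $A$ (Theorem 4). This answers Smirnov's question for the purely discrete chains.

Several of the tools are known. Isotropic points of the Sato Grassmannian define the BKP and CKP hierarchies \cite{djkm}; for the Hirota equation see \cite{dol2}. Inclusions of finite codimension describe Darboux transformations \cite{bhy} and constrained hierarchies \cite{vdl}. The closest work in the continuous case is that of Bogdanov and Ferapontov \cite{bf}. Following Schief, Zakharov and Manakov, they construct reductions of the Dirac operator from local operators of any order, and find an invariant bilinear form on the kernel of such an operator.

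\section{The two Lax pairs}

Up to Section 6, $T$ is a complex solution without zeros. Put $\tau(n)=T(u,v,k)$, where $n=(u,-k-u,v,k-v)$ runs over the points of $\mathbb Z^4$ with $|n|=\sum n_i=0$. Solutions are considered up to translations and the gauge transformations $\tau\to\tau\prod f_i(n_i)$. Let $e_i$ be the unit vectors, let the bar exchange the indices $1\leftrightarrow2$, $3\leftrightarrow4$, and put $\bar n=(n_2,n_1,n_4,n_3)$. Inequalities between points are coordinatewise.

For $|m|=2$ write $\tau_{ij}=\tau(m-e_i-e_j)$. Then (\ref{hir}) reads $\tau_{12}\tau_{34}-\tau_{13}\tau_{24}+\tau_{14}\tau_{23}=0$. The first Lax pair is the system
\begin{equation}\label{lax}
\tau_{ij}\psi_l-\tau_{il}\psi_j+\tau_{jl}\psi_i=0,\qquad i<j<l,\quad \psi_i=\psi(m-e_i),
\end{equation}
for a function $\psi(p)$, $|p|=1$. The second pair, for $\phi(q)$ with $|q|=-1$, is the same system with $|m|=-2$ and $e_i$ replaced by $-e_i$. Up to normalization and order these are the two pairs of \cite{h04}.

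On a layer $k={\rm const}$ put $P=T^+_v$, $S=T^-_u$ and
$$\xi=\psi(n+e_1),\quad \eta=\psi(n+e_3),\quad \xi'=-\phi(n-e_2),\quad \eta'=\phi(n-e_4).$$
We call the arguments on the right the \emph{edges} of the layer. At $m=n+e_1+e_3$ and $m=n-e_2-e_4$ the two pairs become
\begin{align}
T\eta_u&=T_u\eta+P\xi,& T\xi_v&=T_v\xi-S\eta,\label{d1}\\
T\eta'_u&=T_u\eta'+S\xi',& T\xi'_v&=T_v\xi'-P\eta'.\label{d2}
\end{align}
Together with (\ref{hir}) they give the conservation law
\begin{equation}\label{cl}
(D_v-1)\frac{\xi\xi'}{TT_u}+(D_u-1)\frac{\eta\eta'}{TT_v}=0 .
\end{equation}

A solution of (\ref{d1}) on one layer extends uniquely to a solution of (\ref{lax}) by Laplace transformations. Indeed, $\eta$ is a shift of the $\xi$ of the next layer, and elimination of the other unknown on either layer gives the same equation $P(T_v\eta_{uv}-T_{uv}\eta_v)=P_v(T_v\eta_u-T_{uv}\eta)$. Hence a solution is determined by arbitrary Goursat data on the \emph{cross} at any point $n$. The cross consists of the four rays $n+e_i+a(e_i-e_{\bar i})$, $a\ge0$.

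Let $H=H_1\oplus\dots\oplus H_4$, where $H_i$ is the space of formal series $\sum_{j\le J}c_jx_{i,j}$. Let $H_i(J)$ consist of the series with the given $J$, and put $H(n)=\bigoplus H_i(n_i)$. Let $H^*$ be the space of functionals that vanish on some $H(n)$, and let $Z^\circ\subset H^*$ be the annihilator of a subspace $Z$.

A subspace $V$ is \emph{regular of index $\kappa$} if $H=V\oplus H(n)$ whenever $|n|=\kappa$. Its projection to the sum of any three $H_i$ is then dense. Renumbering the $x_{4,j}$ makes the index zero. In that case $\tau$ is called the \emph{tau function} of $V$ if the lines $V\cap H(p)$, $|p|=1$, are spanned by vectors
\begin{equation}\label{Psi}
\Psi(p)=\sum_i\delta_i(p)\tau(p-e_i)x_{i,p_i}+\mbox{lower terms},\qquad
\delta_i(p)=(-1)^{p_1+\dots+p_{i-1}}.
\end{equation}
Rescaling the $x_{i,j}$ produces the gauge transformations. On the layer $k=0$ the vectors $X=\Psi(n+e_1)$ and $Y=\Psi(n+e_3)$ are
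\begin{equation}\label{XY}
\begin{aligned}
X&=Tx_{1,u+1}-(-1)^uT_ux_{2,-u}-(D_v^{-1}S)x_{3,v}-(-1)^vSx_{4,-v}+\dots,\\
Y&=(D_u^{-1}P)x_{1,u}+(-1)^uPx_{2,-u}+Tx_{3,v+1}-(-1)^vT_vx_{4,-v}+\dots
\end{aligned}
\end{equation}

\medskip\noindent{\bf Lemma 1}. Every regular subspace has a tau function, and these functions are exactly the solutions of (\ref{hir}) without zeros. For $V$ of index zero the following holds.

(a) The solutions of (\ref{lax}) are the functionals on $V$, evaluated on $\Psi(p)$. A solution that vanishes at the edges $p$ of one layer with $p_i\le j$ is the restriction of a unique functional on $H_i/H_i(j)$. If $n'\ge n$, then $V\cap H(n')$ is spanned by the $\Psi(p)$ with $p\le n'$ on the cross at $n$.

(b) The subspace $V^\circ$ is regular, with tau function $\tau(-n)$. The line $V^\circ\cap H(q)^\circ$, $|q|=-1$, is spanned by a functional $\Phi(q)$ with $\Phi(q)(x_{i,q_i+1})=\delta_i(q)\tau(q+e_i)$. The solutions of the second pair are $\phi_g(q)=\Phi(q)(g)$, $g\in H$, and $\phi_g=0$ exactly for $g\in V$.

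(c) Let $\theta$ be a solution of (\ref{lax}), and let $\Theta(n)\in H^*$ be its extension that vanishes on $H(n)$. On the layer $k=0$ put $\alpha=\theta(n+e_1)$, $\beta=\theta(n+e_3)$. Then
\begin{equation}\label{Th}
(D_u-1)\Theta=-\frac{\alpha\,\Phi(n-e_2)}{TT_u},\qquad
(D_v-1)\Theta=-\frac{\beta\,\Phi(n-e_4)}{TT_v}.
\end{equation}

\noindent{\it Proof}. Let $V$ be regular. No leading coefficient of a nonzero vector in $V\cap H(p)$ vanishes, so (\ref{Psi}) prescribes the ratios $\tau(p-e_i):\tau(p-e_j)$. For $|m|=2$ the coefficients of $x_{j,m_j}$, multiplied by $\delta_j(m)$, are pairwise independent linear forms $c_j$ on the plane $V\cap H(m)$. The vector $\Psi(m-e_i)$ spans $\ker c_i$. After these four vectors are rescaled, the matrix $c_j(\Psi(m-e_i))$ is therefore skew of rank two, while (\ref{Psi}) asks it to be ${\rm sgn}(i-j)\tau_{ij}$. So the prescribed ratios are consistent on every octahedron $\{m-e_i-e_j\}$. The faces of the octahedra generate all cycles of the lattice, so $\tau$ exists. The vanishing of the Pfaffian is (\ref{hir}), and the relations between the rows are (\ref{lax}).

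Conversely, let $\tau$ be given and fix $i,j$. The function equal to $0$ for $p_i<j$ and to $\delta_i(p)\tau(p-e_i)$ for $p_i=j$ satisfies (\ref{lax}) whenever $m_i\le j$. Take its values on a cross with $n_i=j$, complete them by zeros on the $i$-th ray, and let $\psi_{i,j}$ be the solution with these data. It agrees with the given function for $p_i\le j$, because such points are reached from the cross by equations with $m_i\le j$. Put $\Psi(p)=\sum\psi_{i,j}(p)x_{i,j}$, and let $V$ be the span of these vectors. The vectors on any cross span $V$, and they form a triangular basis of $H/H(n)$. Thus $V$ is regular.

The same triangular basis exists for every regular $V$, and it gives (a). The normalization in (b) follows from $\Phi(q)(\Psi(q+e_i+e_j))=0$, and the rest of (b) is (a) for $V^\circ$. In (c), the first difference vanishes on $V+H(n-e_2)$, so it is a multiple of $\Phi(n-e_2)$. The factor is found from $\Theta(n)(x_{1,u+1})=\alpha/T$ and $\Theta_u(x_{1,u+1})=0$. The second difference is evaluated on $x_{3,v+1}$ in the same way. $\square$

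\section{Reduction of the test to bilinear forms}

Write $y=(\xi,\eta)$ and $y'=(\xi',\eta')$ on the layer $k=0$. A \emph{gluing} of the two Lax pairs is a rule
\begin{equation}\label{glue}
y=My'+\sum_{a=1}^\nu y_a\chi_a,\qquad (D_u-1)\chi_a=M'_ay',\qquad (D_v-1)\chi_a=M''_ay',
\end{equation}
where $M$, $M'_a$, $M''_a$ are difference operators in $D_u^{\pm1},D_v^{\pm1}$ of any finite order, and the $y_a$ are fixed solutions of (\ref{d1}). For each solution $y'$ of (\ref{d2}), the equations for the potentials $\chi_a$ must be compatible and $y$ must solve (\ref{d1}). The substitutions of \cite{h04} are the gluings with $\nu=0$. The choice of the layer is no restriction, since Laplace transformations are invertible difference operators.

A \emph{block form} is a bilinear form $\Omega$ on $H$ that pairs $H_i$ only with $H_{\bar i}$ and, for some $\gamma\in\mathbb Z^4$, satisfies
$$\Omega\bigl(H(n),H(\gamma-\bar n)\bigr)=0\quad\mbox{for all } n\in\mathbb Z^4 .$$
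Its \emph{leading coefficients} are the numbers $\Omega(x_{i,j},x_{\bar i,\gamma_{\bar i}+1-j})$. If none of them vanishes, then $g\mapsto\Omega(\cdot,g)$ is a triangular isomorphism $H\to H^*$, which maps $H(\gamma-\bar n)$ onto $H(n)^\circ$.

\medskip\noindent{\bf Lemma 2}. A gluing with $\nu$ potentials defines a block form whose restriction to $V$ has rank at most $\nu$. Every block form of rank $\nu$ on $V$ comes from a gluing with $\nu$ potentials.

\smallskip\noindent{\it Proof}. For $g\in H_i(j)$ the solution $\phi_g$ vanishes on the half-plane $n_i>j$ of the layer. Choose the potentials that vanish far inside this half-plane. Then $y$ vanishes for $n_{\bar i}\le-j-c$, where $c$ depends only on the orders of the operators. By Lemma 1(a), $y$ is given by a functional on $H_{\bar i}$, which we call $\Omega(\cdot,g)$. This defines a block form. If $g=\sum g_i\in V$, then $\sum\phi_{g_i}=0$ and the four potentials add up to a constant. Hence $\Omega(\cdot,g)|_V$ lies in the span of the $y_a$.

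Conversely, let $\Omega(f,g)=\sum_a\vartheta_a(f)\theta_a(g)$ on $V$. For the edges $p=n+e_1$, $n+e_3$ the functional $\Omega(\Psi(p),\cdot)-\sum\vartheta_a(p)\Theta_a(n)$ vanishes on $V$ and on $H(n-(c,c,c,c))$, with $c$ independent of $n$. By Lemma 1 it is a combination of the $\Phi$ at edges within a bounded distance of $n$. Evaluating this identity and (\ref{Th}) on $g\in H$, we get a rule (\ref{glue}) with $\chi_a=\Theta_a(n)(g)$. Its form is $\Omega$. $\square$

\medskip
A gluing is \emph{trivial} if $\Omega=0$. For a substitution this means that it annihilates all solutions. A gluing is \emph{autonomous} if the values of $T$ and of all coefficients in (\ref{glue}) lie in a field $F\subset\C$ with two automorphisms that act on these values as $D_u$ and $D_v$. This is the usual setting of the test. For the general solution of a constraint without explicit dependence on $u,v$, and for operators whose coefficients are rational in the dynamical variables, $F$ is the field generated by those variables.

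We call a block form \emph{admissible} if $\Omega^\top=\eps\Omega$ with $\eps=\pm1$, if $\gamma=\bar\gamma$, if no leading coefficient vanishes, and if $\Omega|_V$ has finite rank.

\medskip\noindent{\bf Lemma 3}. A solution with a nontrivial autonomous gluing has an admissible form of rank at most $2\nu$ on $V$.

\smallskip\noindent{\it Proof}. Let $\Omega'$ be a nonzero one of the forms $\Omega\pm\Omega^\top$. By Lemma 1, $H_i$ and its dual are spaces of solutions of (\ref{d2}) and (\ref{d1}) that vanish on half-planes. By (\ref{Th}), their pairing is, up to sign, the sum of a density from (\ref{cl}) along a lattice line. In this description $\Omega'$ is defined over $F$, and it is invariant under the shifts combined with the automorphisms. Hence the vanishing of $\Omega'(H_i(j),H_{\bar i}(j'))$ depends only on $j+j'$.

It follows that each of the two blocks of $\Omega'$, on $H_1\oplus H_2$ and on $H_3\oplus H_4$, either is zero or has only nonzero leading coefficients for a suitable $\gamma$. If one block were zero, $\Omega'|_V$ would have infinite rank, because the projection of $V$ to the other block is dense. $\square$

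\section{The list of boundary conditions}

Let $\Omega$ be admissible, and put $|\gamma|=2h$. A translation in $k$ makes $\gamma=(0,0,h,h)$. If $Z$ is regular of index $\kappa$, then its orthogonal complement $Z^\perp$ is regular of index $2h-\kappa$, and $Z^{\perp\perp}=Z$. Put
$$V_0=V\cap V^\perp,\qquad s=\dim V/V_0,\qquad r=\dim V^\perp/V_0 .$$
Here $s$ is the rank of $\Omega|_V$. The number $r$ is finite, because $V_0+H(n)$ has finite codimension and $V^\perp\cap H(n)$ has finite dimension. The quantity
$${\rm ind}_nZ=\dim Z\cap H(n)-\dim H/(Z+H(n))$$
equals $|n|-\kappa$ for regular $Z$, and it grows by one when $Z$ grows by one dimension. Computing it for $V_0$ in two ways gives $s-r=2h$.

We call $(\eps,r,s)$ the \emph{type} of $\Omega$. The inverse form on $H^*$ is admissible for $V^\circ$ and has type $(\eps,s,r)$. After exchanging the two Lax pairs if necessary, we may therefore assume that $h\ge0$.

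\medskip\noindent{\bf Theorem 1}. Let $\C^s$ carry a nondegenerate form with $\la b,a\ra=\eps\la a,b\ra$. A solution $T$ has an admissible form with the sign $\eps$, with $\gamma=(0,0,h,h)$, $h\ge0$, and of rank at most $s$ on $V$, if and only if, up to gauge, (\ref{lax}) has a $\C^s$-valued solution $\theta$ with the following property on the layer $k=0$.

(i) If $h=0$, the vectors $\alpha=\theta(n+e_1)$ and $\beta=\theta(n+e_3)$ satisfy
\begin{equation}\label{bc}
T^+_v=T^-_u-\frac{\la\alpha,\beta\ra}{T},\qquad
\la\alpha,\alpha\ra=(1+\eps)TT_u,\qquad \la\beta,\beta\ra=(1+\eps)TT_v .
\end{equation}

(ii) If $h\ge1$, then for every edge $p$ the product $\la\theta(p),\theta(q)\ra$ vanishes when $q\le\gamma-\bar p$. It does not vanish when $q$ exceeds $\gamma-\bar p$ in only one coordinate, and there by one.

In both cases $\Omega|_V=\la\theta,\theta\ra$. In case (i) the gluing is
\begin{equation}\label{g}
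\begin{aligned}
\xi&=\xi'+\la\alpha,\chi\ra,&\qquad \chi_u&=\chi+\alpha\xi'/(TT_u),\\
\eta&=-\eps\eta'+\la\beta,\chi\ra,&\qquad \chi_v&=\chi-\beta\eta'/(TT_v).
\end{aligned}
\end{equation}

\noindent{\it Proof}. Given $\Omega$, write $\Omega|_V=\la\theta,\theta\ra$ with a linear map $\theta:V\to\C^s$. Property (ii) is immediate, since the product in question is either zero or a product of three leading coefficients. For $h=0$ choose the gauge in which
\begin{equation}\label{norm}
\Omega(x_{1,j},x_{2,1-j})=(-1)^j,\qquad \Omega(x_{3,j},x_{4,1-j})=\eps(-1)^j .
\end{equation}
Only the terms shown in (\ref{XY}) contribute to the products of $X$ and $Y$. They give $\Omega(X,Y)=T(S-P)$, $\Omega(X,X)=(1+\eps)TT_u$ and $\Omega(Y,Y)=(1+\eps)TT_v$, which is (\ref{bc}).

For the converse we construct an $H^*$-valued solution $\Lambda(p)$ of (\ref{d1}) such that
\begin{equation}\label{Lam}
\Lambda(p)|_V=\la\theta(p),\theta\ra,\qquad \Lambda(p)\in H(\gamma-\bar p)^\circ .
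\end{equation}
By Lemma 1(a), $\Omega(\Psi(p),\cdot)=\Lambda(p)$ then defines a block form with $\Omega|_V=\la\theta,\theta\ra$.

Let $h\ge1$. Then $V+H(\gamma-\bar p)=H$, and by (ii) the functional $\la\theta(p),\theta\ra$ vanishes on $V\cap H(\gamma-\bar p)$. So (\ref{Lam}) determines $\Lambda(p)$. Substitute $\Lambda$ into an equation of (\ref{d1}) at the point $m$. The difference of the two sides vanishes on $V+H(\gamma-\bar m)$, which is $H$ because $|\gamma-\bar m|=2h-2\ge0$. Hence $\Lambda$ is a solution. By the second part of (ii) the leading coefficients of $\Omega$ are nonzero.

Let $h=0$. We first check that (\ref{g}) is a gluing. The equations for $\chi$ are compatible by (\ref{cl}). From (\ref{d1}) and (\ref{bc}) we obtain
$$\la\beta_u,\alpha\ra=T_u(P+\eps S),\qquad \la\alpha_v,\beta\ra=-T_v(P+\eps S).$$
Therefore
\begin{align*}
T\eta_u-T_u\eta-P\xi&=-(P+\eps S)\xi'+T\la\beta_u,\chi_u-\chi\ra=0,\\
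T\xi_v-T_v\xi+S\eta&=-(P+\eps S)\eta'+T\la\alpha_v,\chi_v-\chi\ra=0 .
\end{align*}
By (\ref{Th}) we may apply (\ref{g}) to $\phi=\Phi$ and $\chi=\Theta$. The result is a solution
$$\Lambda(n+e_1)=-\Phi(n-e_2)+\la\alpha,\Theta(n)\ra,\qquad
\Lambda(n+e_3)=-\eps\Phi(n-e_4)+\la\beta,\Theta(n)\ra,$$
which satisfies (\ref{Lam}). The first functional takes the values $\eps T_u$ and $-(-1)^uT$ on $x_{1,u+1}$ and $x_{2,-u}$. The second takes the values $T_v$ and $-\eps(-1)^vT$ on $x_{3,v+1}$ and $x_{4,-v}$. By (\ref{XY}), the leading coefficients of $\Omega$ are those in (\ref{norm}) and their transposes multiplied by $\eps$.

It remains to show that $\Omega'=\Omega^\top-\eps\Omega$ is zero. The functional $\Omega'(\Psi(p),\cdot)$ vanishes on $V$. It also vanishes on $H(\gamma-\bar p)$ if $h\ge1$, and on $H((1,1,1,1)-\bar p)$ if $h=0$. In both cases these spaces add up to $H$. Hence $\Omega'(V,H)=0$, and $\Omega'=0$ by density. $\square$

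\medskip\noindent{\bf Conclusion}. By Lemmas 2 and 3, a constraint with a nontrivial autonomous gluing of any order implies one of the conditions of Theorem 1, on a suitable layer and for one of the two Lax pairs. Each of these conditions has a nontrivial gluing.

\medskip
For $\eps=-1$ the last two relations in (\ref{bc}) are identities. For $\eps=1$ they restrict only the Goursat data, since by (\ref{hir}) and (\ref{d1}) they pass from $\alpha,\beta$ to $\alpha_v,\beta_u$. Thus (\ref{bc}), together with (\ref{d1}) for $\alpha,\beta$, closes the chain at $k=0$. Formula (\ref{g}) has the shape of a binary Darboux transformation \cite{nim}. For $\eps=h=1$, condition (ii) contains $\la\beta,\beta\ra=0$, which is Doliwa's quadratic reduction \cite{dol1}.

\section{Dressing of the boundary conditions}

If a solution $\theta$ of (\ref{lax}) has no zeros, then $\ker\theta\subset V$ is regular of index one, and every regular hyperplane arises in this way. The vectors $(\theta_1\Psi_2-\theta_2\Psi_1)/\tau_{12}$, in the notation of (\ref{lax}), show that its tau function is $\theta$. This is the elementary Darboux transformation.

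More generally, two solutions are \emph{dressings} of each other if they are tau functions of regular subspaces whose intersection has finite codimension in both. This is the Grassmannian form of dressing with a degenerate kernel. A \emph{seed} is a solution of (\ref{bc}) with $(\eps,s)=(-1,0)$ or $(1,1)$. In Section 6 these turn out to be the constraints $C_n$ and $B_n$.

\medskip\noindent{\bf Theorem 2}. (a) A solution has an admissible form with the sign $\eps$ if and only if it is a dressing of a seed with the same sign. If the type is $(\eps,r,s)$ and $V_0$ is regular, the dressing consists of $(r+s)/2$ elementary Darboux transformations followed by $s$ inverse ones. In particular, a solution with a nontrivial autonomous substitution of any order is an iterated Darboux transform of a seed.

(b) The types that occur are exactly $(-1,r,s)$ with $r$ and $s$ even, and $(1,r,s)$ with $r+s$ even and positive. Each of them is obtained from a generic seed, which contains an arbitrary function of two variables.

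\smallskip\noindent{\it Proof}. We use the following observation. Let $Z'\subset Z''$ have finite codimension, and let $Z'\cap H(n)=0$ and $Z''+H(n)=H$ whenever $|n|=\kappa$. Then $W_n=Z''\cap H(n)$ embeds in $Z''/Z'$. An intermediate subspace $U$ is regular of index $\kappa$ exactly when $U/Z'$ is a complement of every $W_n$. These are countably many Zariski open conditions. On an irreducible complex variety of subspaces they can be met together if each can be met separately. In particular, a generic complete flag between two regular subspaces consists of regular subspaces, so it is a chain of Darboux transformations.

(a) The form of a seed has finite rank on every dressing of it, which proves sufficiency. Conversely, let $\Omega$ have type $(\eps,r,s)$ and put $r+s=2d$. The form induced on
$$E=(V+V^\perp)/V_0=V/V_0\oplus V^\perp/V_0$$
is nondegenerate on both summands. Hence $r$ and $s$ are even if $\eps=-1$. If $\eps=1$, then $d>0$, since (\ref{bc}) is impossible with $s=0$.

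The number $h$ lies between the indices $0$ and $2h$ of $V$ and $V^\perp$. So the observation applies to $Z'=V_0$, $Z''=V+V^\perp$ and $\kappa=h$, and $\dim W_n={\rm ind}_nZ''=h+r=d$.

Every $d$-dimensional subspace of $E$ has an isotropic complement. Indeed, the subspaces without one form a closed subset of the Grassmannian, invariant under $Sp(E)$ or $SO(E)$. If this subset were not empty, it would contain a fixed point of a Borel subgroup. But the fixed $d$-dimensional subspaces are isotropic, and an isotropic subspace has an isotropic complement.

For $\eps=-1$ choose $U/V_0$ in the irreducible variety of Lagrangian subspaces. For $\eps=1$ choose it among the $d$-dimensional subspaces on which the form has rank one. By Witt's theorem these form one orbit of $O(E)$. The stabilizer contains a reflection, so they also form one orbit of $SO(E)$, which is irreducible. Its closure contains all maximal isotropic subspaces.

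In both cases a generic choice gives a regular $U$ of index $h$, and $U^\perp$ has the same index. By Theorem 1(i) the tau function of $U$ is a seed. The codimensions of $V_0$ in $U$ and in $V$ are $d$ and $s$, which gives the numbers of steps. For a substitution, Lemma 3 gives $s=0$, so $V_0=V$ is regular.

(b) Necessity was shown above. For existence we first need seeds in which $T$ and $\theta$ have no zeros. Let $H_1,\dots,H_4$ be the Laurent series at four distinct points $z_i=a,-a,b,-b$. The rational functions with poles only at these points form a regular subspace, and $\Psi(p)$ is proportional to $\prod(z-z_i)^{-p_i}$. Put $\Omega(f,g)=\sum_i{\rm res}_{z_i}f(z)g(-z)\,\omega$. The choice $\omega=dz/(z^2-a^2)$ gives type $(-1,0,0)$. The choice $\omega=z\,dz/(z^2-a^2)$ gives type $(1,1,1)$ with $\theta(f)=f(\infty)$, and this $\theta$ has no zeros.

The free data of a seed are $S$ and the Goursat data for $T$ if $\eps=-1$, and the function $\sigma$ of Theorem 3 below if $\eps=1$. All values of $T$ and $\theta$ are rational in these data. By the examples, they are nonzero for generic data.

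For such a seed $U\cap U^\perp$ is regular. Generic Darboux transformations give a regular $V_0\subset U\cap U^\perp$ of codimension $d$ in $U$. Then $V_0^\perp$ is regular, and $V_0^\perp/V_0$ is nondegenerate of dimension $2d$. A generic $s$-dimensional subspace of it is nondegenerate (with $s$ even if $\eps=-1$), and its preimage $V$ is regular. This $V$ has type $(\eps,2d-s,s)$. $\square$

\section{The chain between two boundaries}

Impose (\ref{bc}) at $k=0$. Impose a second condition of the same form, with parameters $(\tilde\eps,\tilde s)$ and solved for $T^-_u$, at $k=-\ell<0$. This gives a closed system for the layers $-\ell\le k\le0$ and the boundary vectors. Its Lax pair consists of (\ref{d1}) and (\ref{d2}) on these layers, the gluing (\ref{g}) at $k=0$, and the gluing (\ref{g}) at $k=-\ell$ with $y'$ replaced by $\lambda y'$.

\medskip\noindent{\bf Proposition}. For every $\lambda\ne0$ this linear system has exactly $2\ell+s+\tilde s$ independent solutions.

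\smallskip\noindent{\it Proof}. The two forms $\Omega$ and $\tilde\Omega$ have $\gamma=0$ and $\gamma=(\ell,\ell,-\ell,-\ell)$. Every $\phi$ equals $\phi_g$ for a unique $g\in H(0)$. If $c$ and $\tilde c$ are the constants of summation in the potentials, the two gluings say that
$$\psi=\Omega(\cdot,g)+\la\theta,c\ra=\lambda\tilde\Omega(\cdot,g)+\la\tilde\theta,\tilde c\ra\quad\mbox{on }V .$$
The block form $\Omega-\lambda\tilde\Omega$ has nonzero leading coefficients for $\gamma'=(0,0,-\ell,-\ell)$. So it maps $H(0)$ isomorphically onto $H(\gamma')^\circ$. Restriction to $V$ maps this space onto all functionals on $V$, with a kernel of dimension $2\ell$. Thus $c$ and $\tilde c$ are free, and $g$ depends on $2\ell$ further constants. $\square$

\medskip
The case $s=\tilde s=0$ is the one treated in \cite{hk}.

\section{Cutting off constraints of the series $B_n$, $C_n$, $D_n$}

In this section $T$ need not be free of zeros on all layers. We regard $(\alpha,\beta)$ as a solution of (\ref{d1}) on the layer $k=0$, where $T\ne0$. Formula (\ref{cl}) and the direct check of (\ref{g}) used nothing more. For $(\eps,s)=(-1,0)$, condition (\ref{bc}) is the constraint $T^+_v=T^-_u$ of the series $C_n$.

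\medskip\noindent{\bf Theorem 3}. For $(\eps,s)=(1,2)$, condition (\ref{bc}) is equivalent to the existence of functions $\sigma$, $\rho$ satisfying (\ref{D}). For $(\eps,s)=(1,1)$ it is equivalent to (\ref{D}) with $\rho=\sigma$.

\smallskip\noindent{\it Proof}. Take $\la a,b\ra=a^1b^2+a^2b^1$ and the isometry $K(a^1,a^2)=(-a^2,-a^1)$. Put $\alpha=K^ua$ and $\beta=-K^ub$. Then (\ref{d1}) and (\ref{bc}) become
\begin{gather*}
Ta_v=T_va+Sb,\qquad Tb^2_u=Pa^1-T_ub^1,\qquad Tb^1_u=Pa^2-T_ub^2,\\
a^1a^2=TT_u,\qquad b^1b^2=TT_v,\qquad a^1b^2+a^2b^1=T(P-S).
\end{gather*}
The substitution
\begin{equation}\label{ans}
T=\sigma\rho,\qquad a=(\sigma\rho_u,\ \rho\sigma_u),\qquad b=(\sigma\sigma_v,\ \rho\rho_v)
\end{equation}
turns the first equation into the two expressions for $S$ in (\ref{D}). It turns the second, third and last equations into $P=S+\sigma_u\sigma_v+\rho_u\rho_v$, and the other two into identities.

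Every solution has the form (\ref{ans}). To see this, define $\sigma$ by $\sigma_u=\sigma a^2/T$ and $\sigma_v=b^1/\sigma$. These equations are compatible if $a^2b^1a^2_v=TT_vb^1_u$, and both sides equal $a^2T_v(S+a^2b^1/T)$. Putting $\rho=T/\sigma$ gives (\ref{ans}).

The case $s=1$ is the case $a^1=a^2$, $b^1=b^2$. Then $\sigma$ and $\rho$ obey the same equations, and they coincide if we choose $\sigma^2=T$ at one point. $\square$

\medskip
The boundary fields can be eliminated from (\ref{D}). The function $W=\sigma_u\sigma_v$ is a root of $P=S+W+T_uT_v/W$, and it satisfies $WW_{uv}=(W+S)_u(W+S)_v$. The Gram determinant of $\alpha,\beta$ is $-T^2(\sigma_u\sigma_v-\rho_u\rho_v)^2$, so in general $\Omega|_V$ has rank two. The gluing of the $D_n$ constraint is therefore not a substitution, and it lies outside the class searched in \cite{h04}.

Now leave the other end open, that is, put $T=1$ at $k=-N$. For $t^j=T(u,v,j-N)$, constraint (\ref{D}) gives the chain
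\begin{gather*}
t^jt^j_{uv}-t^j_ut^j_v=t^{j-1}_ut^{j+1}_v\quad(1\le j<N),\qquad t^0=1,\quad t^N=\sigma\rho,\\
\sigma\sigma_{uv}-\sigma_u\sigma_v=\rho\rho_{uv}-\rho_u\rho_v=t^{N-1}_u .
\end{gather*}
Conversely, every solution of this chain satisfies (\ref{hir}) at $k=0$, with $T^+_v$ defined by (\ref{D}). This is the system of \cite{ghy} for the Cartan matrix $(a_{ij})$ of $D_{N+1}$. Rescaling the fields multiplies the right sides by the square of the lattice step. The continuum limit is then the generalized Toda chain $(\ln t^i)_{xy}=\prod_j(t^j)^{-a_{ij}}$, where $\sigma$ and $\rho$ are the last two fields.

For $\rho=\sigma$ we get the chain $B_N$. We name the series as in \cite{h04,sm}. Our $B_n$ constraint differs from the candidate $T=T^-_u$ of \cite{h04}, which was derived there only as a necessary condition and is not used here.

\medskip\noindent{\bf Theorem 4}. Let $N\ge1$, let $T=1$ at $k=-N$, and let $T\ne0$ for $-N\le k\le0$. Suppose that (\ref{hir}) holds for $-N<k\le0$ and (\ref{bc}) holds at $k=0$. Then $T$ continues to a solution of (\ref{hir}) for all $k>-N$, which vanishes at $k=N+s+1$ and has the form $f(u)g(v)$ at $k=N+s$.

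\medskip
A product $f(u)g(v)$ without zeros is gauge equivalent to $1$, so these are the end conditions of the chain $A_{2N+s-1}$. In particular, the discrete chains $D_n$ and $B_n$ are reductions of $A_{2n-1}$ and $A_{2n}$.

\smallskip\noindent{\it Proof}. Put $G(u,v)=T(u,v,1-N)$ and $\Delta_j(u,v)=\det(G(u+a,v+b))_{a,b=0}^{j-1}$. By the Jacobi identity, $T(u,v,j-N)=\Delta_j(u,v-j+1)$ for $j\le N+1$, and the same formula continues the solution to all $j$. It suffices to show that the matrix $G$ has rank at most $2N+s$.

For a function $w(u)$, let $\xi'$ be the determinant with the rows $u,\dots,u+N$ and the columns $G(\cdot,v-N+1),\dots,G(\cdot,v),w$. Let $\eta'$ be its minor without the last row and the first column. The two equations (\ref{d2}) are then the Jacobi identity and a three-term Pl\"ucker relation. On a line $v={\rm const}$ we have $\xi'=Q_vw$, where $Q_v$ is a difference operator of order $N$ with the extreme coefficients $T$ and $(-1)^NT_u$.

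Take $w$ with finite support and sum (\ref{cl}) over $u$. This shows that for every solution of (\ref{d1}) the function
$$I=Q_v^*\bigl(\xi/(TT_u)\bigr)$$
does not depend on $v$, where $Q_v^*$ is the formal adjoint. Consider the space of pairs $(w,\chi)$ for which the solution given by (\ref{g}) has $I=0$.

This space has dimension at most $2N+s$. Indeed, on a fixed line the equation $I=0$ leaves $N$ constants in $\xi$. Next, $\xi$ and one value of $\chi$ determine $\xi'$ along the line in both directions, because
$$\xi=\xi'+\la\alpha,\chi\ra=-\eps\xi'+\la\alpha,\chi_u\ra .$$
Finally, $\xi'$ determines $w$ up to $N$ constants.

On the other hand, let $w=G(\cdot,v_0)$ be any column of $G$. On the line $v=v_0$ we have $\xi'=0$, so we may choose $\chi=0$ there. Then $\xi=0$ on this line, and $I=0$. Thus all the columns of $G$ lie in a space of dimension at most $2N+s$. $\square$

\medskip\noindent{\bf Remark}. The list does not cover non-autonomous gluings for which neither of the forms $\Omega\pm\Omega^\top$ is admissible. A special solution may satisfy several conditions of the list at once, and we have not proved that a generic solution of one condition has no other gluing. The exceptional Lie algebras and the semi-discrete chains are not treated here.

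\end{document}
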